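\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Energy Conservation from the Velocity Alone]{Energy Conservation for the Compressible Euler Equations without Assumptions on the Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of the isentropic Euler equations on $(0,T)\times\T^d$ for a class of pressure laws containing $p(\rho)=\kappa\rho^\gamma$ for every $\gamma>1$. We prove that the energy is locally conserved whenever
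\[
\frac1{|h|}\int_0^T\!\!\int_{\T^d}\rho(t,x)\,|u(t,x+h)-u(t,x)|^3\,dx\,dt
\]
is bounded and tends to zero with $h$. If this quotient is merely bounded, its upper limit controls the total variation of the energy defect. The density may be unbounded and may vanish on an arbitrary set. No regularity of the density, and no regularity in time, is assumed. In particular, Onsager's exponent $1/3$ remains the threshold in the presence of vacuum, and shock waves show that the criterion is sharp. The main step is to prove that a power of the density inherits the Besov regularity of the velocity.

\medskip
\noindent\textsc{MSC (2020):} 35Q31 (primary); 35L65, 35B65, 76N10.

\noindent\textsc{Keywords:} Isentropic Euler equations, vacuum, Onsager's conjecture, energy conservation, Besov regularity.
\end{abstract}

\maketitle

\section{Introduction}

Whether a weak solution of the equations of an ideal fluid conserves energy depends on how rough it is. For the incompressible Euler equations the dividing line is the exponent $1/3$ predicted by Onsager. By the work of Eyink~\cite{Ey}, Constantin, E and Titi~\cite{CET}, Duchon and Robert~\cite{DR} and Cheskidov et al.~\cite{CCFS}, energy is conserved if the spatial increments of the velocity are $o(|h|^{1/3})$ in $L^3$. Below $1/3$, H\"older continuous counterexamples were built by Isett~\cite{Is} and by Buckmaster et al.~\cite{BDSV}.

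We are concerned with the same question for the isentropic system
\begin{equation}\label{euler}
\begin{aligned}
\partial_t(\rho u)+\diverg(\rho u\otimes u)+\nabla p(\rho)&=0,\\
\partial_t\rho+\diverg(\rho u)&=0
\end{aligned}
\end{equation}
on $(0,T)\times\T^d$. Feireisl et al.~\cite{FGSW} proved energy conservation for bounded densities and $p\in C^2$ when, in space and time, $u\in B_3^{\alpha,\infty}$ and $\rho,\rho u\in B_3^{\beta,\infty}$ with $2\alpha+\beta>1$ and $\alpha+2\beta>1$. See \cite{DE,GMS} for the full Euler system and for general conservation laws. For the physical pressure laws $\kappa\rho^\gamma$, $1<\gamma<2$, the $C^2$ assumption rules out vacuum.

Akramov, D\k{e}biec, Skipper and Wiedemann~\cite{ADSW} allowed vacuum, at the price of larger exponents and a condition on the way $\rho$ approaches zero. Their theorem is quoted below. Nguyen, Nguyen and Tang~\cite{NNT} reached the exponent $1/3$ for densities that are $1/3$-H\"older in space, vanish at most on a null set and have a full derivative near it. Wang, Ye and Yu~\cite{WYY} treated unbounded densities for which $\rho$ or $\sqrt\rho$ has a full derivative in space and time, and asked for a criterion in the energy class $\rho\in L^\infty(0,T;L^\gamma)$. Inversi~\cite{In} has described the dissipation on hypersurfaces and for solutions of bounded variation or deformation. In the opposite direction, Mao and Qu~\cite{MQ} recently constructed non-conservative solutions of every H\"older exponent below $1/3$. As far as we know, all Onsager-type criteria for \eqref{euler} assume some differentiability of the density. (For inhomogeneous \emph{incompressible} flow, Chen and Yu~\cite{CY} can trade it for time regularity of $u$.)

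We show that no assumption on the density is needed. In Section~\ref{sec:main} we bound the energy defect by the mass-weighted third-order structure function of the velocity (Theorem~\ref{main}). For bounded densities the resulting criterion is exactly the incompressible one, for every $\gamma>1$ and with arbitrary vacuum. We also obtain a criterion in the energy class (Corollary~\ref{cor}).

The reason is that the equations force the density to be as regular as the velocity (Theorem~\ref{reg}). We prove this in Section~\ref{sec:reg} by testing the momentum equation with vector fields built from the density. That device is familiar from the pressure estimates of Lions~\cite{Li}, and Golse and Perthame~\cite{GP} used a related interaction identity to obtain Besov regularity for scalar conservation laws. The two estimates that make it work here, Lemmas~\ref{start} and~\ref{three}, appear to be new.

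Finally, in Section~\ref{sec:holder} we return to the possibly non-monotone pressure laws of~\cite{ADSW} and remove the condition near vacuum for them as well. We work on the torus throughout and do not treat boundaries or viscosity.

\subsection{The result of Akramov et al.}
With the pressure potential $P(\rho)=\rho\int_1^\rho p(r)r^{-2}\,dr$, define the energy defect as the distribution
\[
\D:=\partial_t\Big(\frac12\rho|u|^2+P(\rho)\Big)+\diverg\Big[\Big(\frac12\rho|u|^2+p(\rho)+P(\rho)\Big)u\Big].
\]
Local conservation of energy means $\D=0$. The following is \cite[Theorem~4.1]{ADSW}.

\begin{theorem}\label{old}
Let $1<\gamma<2$ and $p\in C^{1,\gamma-1}([0,\rho_{\max}])$ with $p'(0)=0$. Let $(\rho,u)$ be a distributional solution of \eqref{euler} with $0\le\rho\le\rho_{\max}$ and
\[
u\in B^{\alpha,\infty}_{q_1}((0,T)\times\T^d),\qquad \rho,\rho u\in B^{\beta,\infty}_{q_2}((0,T)\times\T^d),
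\]
where $0\le\alpha,\beta\le1$ and
\[
\frac1{q_1}+\frac2{q_2}\le1,\qquad\frac2{q_1}+\frac1{q_2}\le1,\qquad\alpha+\gamma\beta>1,\qquad2\alpha+\beta>1.
\]
If the space-time mollifications $\rho^\eps$ satisfy
\begin{equation}\label{ratio}
\sup_\eps\Big\|\frac{\rho^\eps-\rho}{\rho^\eps}\Big\|_{L^{q_2}(\{0<\rho^\eps<\eps^\beta,\ \rho\ne0\})}<\infty,
\end{equation}
then $\D=0$.
\end{theorem}

It is also shown in \cite{ADSW} that \eqref{ratio} can be dropped for H\"older continuous solutions. Even then, for $\alpha=\beta$ the theorem requires $\alpha>1/(1+\gamma)$, a threshold which tends to $1/2$ as $\gamma\to1$. We will lower it to $1/3$ and discard the hypotheses on $\rho$ and $\rho u$.

\section{Preliminaries}

\subsection{Function spaces and standing assumptions}
Let $d\ge1$ and $\T^d=\R^d/\mathbb Z^d$. Functions on $\T^d$ are regarded as periodic functions on $\R^d$. A function belongs to $B_q^{\alpha,\infty}$ if it lies in $L^q$ and its increments by $h$ are $O(|h|^\alpha)$ in $L^q$. Spatial increments are written $\delta_hf(t,x)=f(t,x+h)-f(t,x)$.

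Until Section~\ref{sec:holder} we assume that $p\in C([0,\infty))\cap C^2((0,\infty))$, that $p(0)=0$, and that for some $\gamma>1$ and $K\ge1$
\begin{equation}\label{P}
K^{-1}\rho^{\gamma-1}\le p'(\rho)\le K\rho^{\gamma-1},\qquad|p''(\rho)|\le K\rho^{\gamma-2},\qquad\liminf_{\rho\to\infty}\frac{\rho p'(\rho)}{p(\rho)}>1.
\end{equation}
This covers $p=\kappa\rho^\gamma$. A \emph{weak solution} is a pair of measurable functions $\rho\ge0$ and $u$ with $\rho^\gamma+\rho|u|^2\in L^1((0,T)\times\T^d)$ that solves \eqref{euler} in distributions. No energy inequality is imposed. The mass $\m=\int\rho\,dx$ is the same for almost all $t$, and we may suppose $\m>0$. The weighted structure functions are
\[
S_q(h):=\int_0^T\!\!\int_{\T^d}\rho\,|\delta_hu|^q\,dx\,dt,\qquad h\in\R^d.
\]
The equations do not see the values of $u$ on $\{\rho=0\}$, so a hypothesis on $S_q$ need only hold for one choice of these values.

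Given an exponent $q\ge2$, we put
\[
\theta=\frac{\gamma-1}2,\qquad k=\theta+\frac1q,\qquad w=\rho^k .
\]
Thus $w$ is comparable to $\rho^{1/q}$ times the speed of sound, $qk=1+q\theta$, and $\gamma=2k+1-\frac2q$. Constants $C$, and those implied by $\simeq$, depend only on $d,\gamma,K$ and the exponents involved. Constants $C_*$ may also depend on $p$, on the solution and on a time cut-off. We will often use that for $\lambda>0$ and $\rho_0,\rho_1\ge0$
\begin{equation}\label{power}
|\rho_1^\lambda-\rho_0^\lambda|\simeq M^\lambda|z|,\qquad\text{where}\quad M=\rho_0+\rho_1,\quad z=\frac{\rho_1-\rho_0}{M}\in[-1,1],
\end{equation}
with $z=0$ if $M=0$.

We mollify in space only, with two strictly positive kernels. One is the heat kernel $G_\sigma(x)=(4\pi\sigma)^{-d/2}e^{-|x|^2/4\sigma}$. The other is
\[
\eta^\eps(x)=\eps^{-d}\eta(x/\eps),\qquad\eta(x)=c\,(1+|x|^2)^{-(d+q+1)/2},\qquad\int_{\R^d}\eta=1,
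\]
and we write $f^\eps=\eta^\eps*f$. The kernel $\eta$ has a finite moment of order $q$, and
\begin{equation}\label{kernel}
\eps|\nabla\eta^\eps|\le C\eta^\eps,\qquad\eta^\eps(\cdot+y)\simeq\eta^\eps\quad(|y|\le\eps),\qquad\eta^\eps*\eta^{\eps'}\le C\eta^\eps\quad(\eps'\le\eps).
\end{equation}
For the last inequality, bound the convolution at $x$ by $\sup\eta^\eps$ if $|x|\le\eps$, and by $\eta^\eps(x/2)+\eta^{\eps'}(x/2)$ otherwise. Moreover $\eta^\eps/\eta^{\eps'}$ is bounded above and below in terms of $\eps/\eps'$.

\subsection{The mollified energy balance}\label{sec:moll}
As in \cite{LS,DE,NNT}, we use the mass-weighted (Favre) average of the velocity. Let $\Theta$ be $G_\sigma$ or $\eta^\eps$, and set $\bar\rho=\Theta*\rho$ and $\bar p=\Theta*p(\rho)$. For fixed $\Theta$, the function $\bar\rho$ lies between two positive constants. Suppressing $t$, introduce the probability measures $d\mu_x(y)=\Theta(x-y)\rho(y)\,dy/\bar\rho(x)$ on $\R^d$ and
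\begin{gather*}
U(x)=\int u\,d\mu_x,\qquad R(x)=\bar\rho(x)\int(u-U(x))^{\otimes2}\,d\mu_x,\\
v(x)=\|u-U(x)\|_{L^q(\mu_x)},\qquad\pi=\bar p-p(\bar\rho).
\end{gather*}
With $D_t=\partial_t+U\cdot\nabla$, convolving \eqref{euler} with $\Theta$ gives
\begin{equation}\label{favre}
D_t\bar\rho=-\bar\rho\diverg U,\qquad\bar\rho\,D_tU=-\nabla\bar p-\diverg R.
\end{equation}
For every $j$ we have $\bar p,R\in L^1(0,T;C^j)$ and $\bar\rho,U\in W^{1,1}(0,T;C^j)$, which justifies all uses of the chain rule below. In particular,
\begin{multline}\label{energy}
\partial_t\Big(\frac12\bar\rho|U|^2+P(\bar\rho)\Big)+\diverg\Big[\Big(\frac12\bar\rho|U|^2+\bar p+P(\bar\rho)\Big)U+RU\Big]\\=R:\nabla U+\pi\diverg U.
\end{multline}
Since $\int(u-U(x))\,d\mu_x=0$, we have
\begin{equation}\label{grad}
\begin{aligned}
\bar\rho\,\partial_iU(x)&=\int\partial_i\Theta(x-y)\rho(y)(u(y)-U(x))\,dy,\\
\partial_iR(x)&=\int\partial_i\Theta(x-y)\rho(y)(u(y)-U(x))^{\otimes2}\,dy.
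\end{aligned}
\end{equation}
Also $v(x)\le2\|u-\xi\|_{L^q(\mu_x)}$ for every $\xi\in\R^d$. The choice $\xi=u(x)$ yields
\begin{equation}\label{vS}
\int_0^T\!\!\int_{\T^d}\bar\rho\,v^q\,dx\,dt\le2^q\int_{\R^d}\Theta(h)S_q(h)\,dh.
\end{equation}
For $\Theta=\eta^\eps$ we denote these objects by $\rho^\eps,p^\eps,\mu_{\eps,x},U_\eps,R_\eps,v_\eps,\pi_\eps$, and the left-hand side of \eqref{vS} by $\omega(\eps)^q$. By \eqref{kernel} and \eqref{grad},
\begin{equation}\label{point}
\eps|\nabla\rho^\eps|\le C\rho^\eps,\qquad\eps|\nabla U_\eps|\le Cv_\eps,\qquad|R_\eps|+\eps|\nabla R_\eps|\le C\rho^\eps v_\eps^2.
\end{equation}

\section{Energy Conservation assuming regularity of the velocity only}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{main}
Let $p$ satisfy \eqref{P}, and let $(\rho,u)$ be a weak solution of \eqref{euler} with $\sup_{h\ne0}S_3(h)/|h|<\infty$. Then $\rho|u|^3$ and $\rho^{(3\gamma-1)/2}$, and hence the energy flux, are locally integrable on $(0,T)\times\T^d$. The defect $\D$ is a finite Radon measure, and
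\begin{equation}\label{bound}
\|\D\|_{TV}\le C(d,\gamma,K)\,\limsup_{h\to0}\frac{S_3(h)}{|h|}.
\end{equation}
In particular, if $S_3(h)=o(|h|)$ as $h\to0$, then the energy is locally conserved.
\end{theorem}

The first term on the right of \eqref{energy} is controlled by \eqref{vS} and \eqref{point}. The second involves the oscillation of the density. For this we use the next theorem, whose proof occupies Section~\ref{sec:reg}.

\begin{theorem}\label{reg}
Let $p$ satisfy \eqref{P}, let $2<q<\infty$ and $0<\alpha<\frac12$, and let $(\rho,u)$ be a weak solution with $\sup_{h\ne0}S_q(h)/|h|^{\alpha q}<\infty$. Then for every compact interval $I\subset(0,T)$ the function $w=\rho^{(\gamma-1)/2+1/q}$ belongs to $L^q(I\times\T^d)$ and satisfies $\|\delta_hw\|_{L^q(I\times\T^d)}\le C_*|h|^\alpha$. Moreover,
\begin{equation}\label{reglim}
\limsup_{h\to0}\frac1{|h|^{\alpha q}}\int_I\int_{\T^d}|\delta_hw|^q\,dx\,dt\le C(d,\gamma,K,q,\alpha)\limsup_{h\to0}\frac{S_q(h)}{|h|^{\alpha q}}.
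\end{equation}
\end{theorem}

In the variable $w$ the pressure commutator is quadratic, even at vacuum. To state this, set
\[
W_\eps=(\rho^\eps)^k,\qquad e_\eps(x)=\inf_{\lambda\ge0}\Big(\int\eta^\eps(x-y)|w(y)-\lambda|^q\,dy\Big)^{1/q}.
\]

\begin{lemma}\label{press}
Let $q>2$. At every time at which $w\in L^q(\T^d)$,
\begin{gather}
e_\eps(x)^q+|W_\eps(x)-w(x)|^q\le C\int\eta^\eps(h)|\delta_hw(x)|^q\,dh,\label{p1}\\
|\pi_\eps|\le C(\rho^\eps)^{1-2/q}e_\eps^2,\qquad\eps|\nabla p^\eps|\le C(\rho^\eps)^{1-2/q}e_\eps(W_\eps+e_\eps).\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $l\ge0$. By \eqref{power}, $|\rho^k-l^k|^q\simeq\Phi(|\rho-l|)$ with $\Phi(\tau)=\tau^q(l+\tau)^{qk-q}$. Since $qk\ge1$, the function $\Phi(\tau)/\tau$ is nondecreasing, and $\Phi(2\tau)\le C\Phi(\tau)$. Hence $\Phi$ is comparable, uniformly in $l$, to the increasing convex function $\int_0^\tau\Phi(s)s^{-1}ds$. Jensen's inequality gives
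\[
|W_\eps(x)-l^k|^q\le C\int\eta^\eps(x-y)|w(y)-l^k|^q\,dy.
\]
Taking $l=\rho(x)$ proves \eqref{p1}. Using the triangle inequality and minimizing over $l$, we also get
\begin{equation}\label{mean}
\int\eta^\eps(x-y)|w(y)-W_\eps(x)|^q\,dy\le Ce_\eps(x)^q.
\end{equation}
Next, \eqref{P}, \eqref{power} and $\gamma=2k+1-\frac2q$ imply
\begin{align*}
|p(\rho_1)-p(\rho_0)-p'(\rho_0)(\rho_1-\rho_0)|&\le C|\rho_1^{\gamma-1}-\rho_0^{\gamma-1}||\rho_1-\rho_0|\le CM^{1-2/q}|\rho_1^k-\rho_0^k|^2,\\
|p(\rho_1)-p(\rho_0)|&\le CM^{1-2/q}|\rho_1^k-\rho_0^k|\big(\rho_0^k+|\rho_1^k-\rho_0^k|\big).
\end{align*}
Put $\rho_0=\rho^\eps(x)$ and $\rho_1=\rho(y)$, and integrate against $\eta^\eps(x-y)\,dy$. The first left-hand side then bounds $|\pi_\eps(x)|$. The second bounds $\eps|\nabla p^\eps(x)|/C$, by \eqref{kernel} and $\int\nabla\eta^\eps=0$. As $M$ has mean $2\rho^\eps(x)$, H\"older's inequality and \eqref{mean} give \eqref{p2}.
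\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $q=3$ and $\alpha=\frac13$, so that $w^3=\rho^{(3\gamma-1)/2}$ and $\rho^\gamma=\rho^{1/3}w^2$. For any fixed $\eps$ the field $U_\eps$ is bounded and $(\rho|u|^3)^\eps\le4\rho^\eps(v_\eps^3+|U_\eps|^3)$. Thus $\rho|u|^3\in L^1$ by \eqref{vS}. By Theorem~\ref{reg}, the function $F=\rho+\rho|u|^3+w^3$ is locally integrable.

We let $\eps\to0$ in \eqref{energy} with $\Theta=\eta^\eps$. H\"older's and Jensen's inequalities give
\begin{gather*}
\rho^\eps|U_\eps|^3+|R_\eps||U_\eps|\le C(\rho|u|^3)^\eps,\\
p^\eps+|P(\rho^\eps)|\le C\rho^\eps+C(\rho^\eps)^{1/3}\big((w^3)^\eps\big)^{2/3}.
\end{gather*}
So the energy density and flux in \eqref{energy} are bounded by $CF^\eps$, and $F^\eps\to F$ almost everywhere and in $L^1_{\rm loc}$. Almost everywhere on $\{\rho>0\}$ we have $\rho^\eps\to\rho$, $p^\eps\to p(\rho)$, $U_\eps\to u$ and $R_\eps\to0$. On $\{\rho=0\}$ we have $F=0$, so the density and flux tend to zero almost everywhere there. By generalized dominated convergence, the left-hand side of \eqref{energy} tends to $\D$ in distributions.

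For the right-hand side, \eqref{point}, \eqref{p2} and Young's inequality give
\[
|R_\eps:\nabla U_\eps+\pi_\eps\diverg U_\eps|\le C\eps^{-1}\big(\rho^\eps v_\eps^3+e_\eps^3\big).
\]
By \eqref{vS} and \eqref{p1}, the integral of this over $I\times\T^d$ is at most
\[
C\int_{\R^d}\eta(y)\,\frac{S_3(\eps y)+\|\delta_{\eps y}w\|^3_{L^3(I\times\T^d)}}{\eps}\,dy.
\]
The quotient is at most $C_*|y|$. By Fatou's lemma and \eqref{reglim}, the upper limit of the integral is at most $C\limsup_{h\to0}S_3(h)/|h|$. The constant does not depend on $I$, and \eqref{bound} follows.
\end{proof}

In terms of unweighted spaces we obtain the following criteria.

\begin{corollary}\label{cor}
Let $p$ satisfy \eqref{P}. A weak solution conserves energy locally in each of the following cases.
\begin{enumerate}
\item $\rho\in L^\infty$, $u\in L^3$ and $\|\delta_hu\|_{L^3((0,T)\times\T^d)}=o(|h|^{1/3})$. The conditions on $u$ hold if $u\in L^3(0,T;B_3^{\alpha,\infty}(\T^d))$ with $\alpha>\frac13$.
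\item $\rho\in L^\infty(0,T;L^\gamma(\T^d))$ and $u\in L^3(0,T;B^{\alpha,\infty}_{3\gamma/(\gamma-1)}(\T^d))$ with $\alpha>\frac13$.
\item $u\in L^3(0,T;C^\alpha(\T^d))$ with $\alpha>\frac13$.
\item $u$ is bounded, $u\in L^{q_1}(0,T;B^{\alpha,\infty}_{q_1}(\T^d))$ and $\rho,\rho u\in L^{q_2}(0,T;B^{\beta,\infty}_{q_2}(\T^d))$, with $\frac2{q_1}+\frac1{q_2}\le1$ and $2\alpha+\beta>1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case H\"older's inequality shows that $S_3$ is bounded and $S_3(h)=o(|h|)$. In (3) we use conservation of mass, and in (4) the identity $\rho\,\delta_hu=\delta_h(\rho u)-u(\cdot+h)\,\delta_h\rho$.
\end{proof}

\begin{remark}
If $\D=0$, the total energy equals a constant for almost every $t\in(0,T)$. If $(\rho,\rho u)$ attains initial data weakly and its energy does not exceed theirs, then by weak lower semicontinuity this constant is the initial energy. Case (2) therefore answers the question from \cite{WYY}.
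\end{remark}

\begin{remark}
If $0<\rho_{\min}\le\rho\le\rho_{\max}$, the results apply to every $p\in C^2([\rho_{\min},\rho_{\max}])$ with $p'>0$. Indeed, extend $p'$ to a positive $C^1$ function on $(0,\infty)$ that equals $\rho$ near $0$ and near $\infty$. Its primitive vanishing at $0$ satisfies \eqref{P} with $\gamma=2$, and neither \eqref{euler} nor $\D$ is changed.
\end{remark}

\subsection{Counterexamples at and below the threshold}
As noted in \cite{FGSW}, shocks are critical for this problem. Let $p=\rho^\gamma$, $0<\rho_-<\rho_+$, $p_\pm=p(\rho_\pm)$, and define $j>0$ by $j^2(\rho_-^{-1}-\rho_+^{-1})=p_+-p_-$. Put $\rho=\rho_-$ for $0<x_1<\frac12$, $\rho=\rho_+$ for $\frac12<x_1<1$, and $u=(j/\rho,0,\dots,0)$. This is a stationary weak solution, and
\[
S_3(h)=T(\rho_-+\rho_+)\,j^3(\rho_-^{-1}-\rho_+^{-1})^3\,|h_1|\qquad\text{for }|h_1|\le\tfrac12.
\]
Across $x_1=\frac12$ the energy flux jumps by
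\[
j\Big(\int_{p_-}^{p_+}s^{-1/\gamma}\,ds-\frac{p_+-p_-}2\big(p_-^{-1/\gamma}+p_+^{-1/\gamma}\big)\Big),
\]
which is nonzero because $s^{-1/\gamma}$ is strictly convex. So $o(|h|)$ cannot be replaced by $O(|h|)$ in the last assertion of Theorem~\ref{main}. As $\rho_+\downarrow\rho_-$, both sides of \eqref{bound} are of exact order $(\rho_+-\rho_-)^3$.

The exponent in Corollary~\ref{cor}(3) is sharp as well. For $d=3$, smooth $p$ with $p'>0$, and any $\alpha<\frac13$, Mao and Qu~\cite{MQ} construct a nonconstant $C^\alpha$ solution without vacuum that equals a constant state $(\rho^*,0)$ outside a bounded time interval. That state is the only minimizer of the energy at its mass, so the energy of this solution is not constant.

\section{Regularity of the density assuming regularity of the velocity}\label{sec:reg}

The proof of Theorem~\ref{reg} rests on two lemmas. The first produces a small amount of regularity without any prior information on $\rho$. The second raises any positive exponent to $\alpha$. We fix a compact interval $I\subset(0,T)$ and $\chi\in C_c^\infty((0,T);[0,1])$ with $\chi=1$ on $I$. Double integrals are over $(0,T)\times\T^d$.

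\begin{lemma}\label{start}
Under the hypotheses of Theorem~\ref{reg}, $\|\delta_h(\rho^{\gamma/2})\|_{L^2(I\times\T^d)}\le C_*|h|^{\alpha/2}$.
\end{lemma}

\begin{proof}
There are $c\in(0,1)$ and $\Lambda\ge1$ with $p(\rho)\le(1-c)(\Lambda+\rho)p'(\rho)$ for all $\rho>0$. For large $\rho$ this is the last condition in \eqref{P}, and on the remaining bounded range it follows from $p\le K^2\rho p'$ by taking $\Lambda$ large. Define
\[
B(\rho)=\log(\Lambda+\rho),\qquad Q(\rho)=\int_0^\rho rB'(r)\,dr,\qquad f=pB'.
\]
Then $B$ is nonnegative and concave, $0\le Q\le\rho Q'\le\rho$, and $f'\ge cp'/(\Lambda+\rho)$.

\emph{Step 1: the equations at a fixed scale.} We use Section~\ref{sec:moll} with $\Theta=G_\sigma$, $0<\sigma\le1$, and evaluate $Q,Q'$ at $\bar\rho$. We have $\nabla Q=\bar\rho\nabla B(\bar\rho)$ and
\[
\partial_tQ+\diverg(QU)=(Q-\bar\rho Q')\diverg U,\qquad D_t\diverg U=\diverg D_tU-\tr\big((\nabla U)^2\big).
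\]
Together with the momentum equation in \eqref{favre}, these give
\begin{multline}\label{virial}
\int\bar p\,\Delta B(\bar\rho)\,dx=-\frac d{dt}\int Q\diverg U\,dx\\
-\int\Big[R:\nabla^2B(\bar\rho)+(\bar\rho Q'-Q)(\diverg U)^2+Q\tr\big((\nabla U)^2\big)\Big]dx.
\end{multline}
(This is the second-derivative computation familiar from optimal transport, cf.\ \cite[Chapter~15]{Vi}.) Let $b(x)^2=\int(1+|x-y|^2/\sigma)\,d\mu_x(y)$. By Jensen's inequality, $\int\bar\rho\,b^j\,dx\le C_j\m$ for every $j\ge2$. Differentiating the Gaussian and using \eqref{grad} and Cauchy--Schwarz, we find
\[
|\nabla U|\le C\sigma^{-1/2}bv,\qquad|\nabla^2B(\bar\rho)|\le\frac{|\nabla^2\bar\rho|}{\bar\rho}+\frac{|\nabla\bar\rho|^2}{\bar\rho^2}\le C\sigma^{-1}b^2,\qquad|R|\le\bar\rho v^2.
\]
By \eqref{vS}, $\iint\bar\rho v^q\le C_*\sigma^{\alpha q/2}$. Since $q>2$, H\"older's inequality gives $\iint\bar\rho b^2v^2\le C_*\sigma^\alpha$. Multiplying \eqref{virial} by $\chi$ and integrating in time, we conclude that
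\begin{equation}\label{step1}
\Big|\iint\chi\,\bar p\,\Delta B(\bar\rho)\Big|\le C_*\big(\sigma^{(\alpha-1)/2}+\sigma^{\alpha-1}\big)\le C_*\sigma^{\alpha-1}.
\end{equation}

\emph{Step 2: integration over scales.} Let $J(\sigma)=\iint\chi\,\bar pB(\bar\rho)$, which is finite for $\sigma>0$. Both $\bar p$ and $\bar\rho$ solve the heat equation in $(\sigma,x)$, so
\[
J'(\sigma)=\iint\chi\,\bar p\,\big(2\Delta B(\bar\rho)-B''(\bar\rho)|\nabla\bar\rho|^2\big)\ge-C_*\sigma^{\alpha-1}
\]
by \eqref{step1} and concavity. For $0<s\le1$, Fatou's lemma as $\sigma\to0$ and then Jensen's inequality give
\[
\iint\chi\,p(\rho)B(\rho)\le J(s)+C_*s^\alpha\le\iint\chi\,p(\rho)B(G_{2s}*\rho)+C_*s^\alpha<\infty.
\]
Now $B(G_{2s}*\rho)\le B(\rho)+B'(\rho)(G_{2s}*\rho-\rho)$, and therefore
\begin{equation}\label{step2}
\frac12\int G_{2s}(h)\iint\chi\,\delta_hf(\rho)\,\delta_h\rho\;dh=\iint\chi f(\rho)(\rho-G_{2s}*\rho)\le C_*s^\alpha.
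\end{equation}
The symmetrization is legitimate because $(1+\rho)f(\rho)\le p(\rho)$ and $G_{2s}*\rho$ is bounded.

\emph{Step 3: conclusion.} By \eqref{power} and the lower bound on $f'$,
\[
\frac M{\Lambda+M}\,|\rho_1^{\gamma/2}-\rho_0^{\gamma/2}|^2\le C_*(f(\rho_1)-f(\rho_0))(\rho_1-\rho_0).
\]
For $0<\lambda\le1$, distinguishing $M\le\lambda$ from $M>\lambda$, we deduce
\[
|\delta_h(\rho^{\gamma/2})|^2\le\lambda+C_*\lambda^{-1}\delta_hf(\rho)\,\delta_h\rho .
\]
For $0<r\le1$ take $s=r^2$ and $\lambda=r^\alpha$. Then \eqref{step2} shows that the mean of $\|\delta_h(\rho^{\gamma/2})\|^2_{L^2(I\times\T^d)}$ over $|h|\le2r$ is at most $C_*r^\alpha$. For $|h|=r$, average the inequality $\|\delta_h\cdot\|\le\|\delta_{h'}\cdot\|+\|\delta_{h-h'}\cdot\|$ over $|h'|\le r$ to obtain the claim. For $|h|\ge1$ it is trivial.
\end{proof}

The second lemma compares the oscillation of $w$ at three scales. It is essential that the first two constants in \eqref{threeineq} do not depend on $N$.

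\begin{lemma}\label{three}
Let $q>2$, and let $(\rho,u)$ be a weak solution with $S_q$ bounded and $w\in L^q_{\rm loc}((0,T)\times\T^d)$. Write $\|f\|_\chi=\|\chi f\|_{L^q((0,T)\times\T^d)}$ and $a(r)=\sup_{|h|\le r}\|\delta_hw\|_\chi$. Then for all $r>0$ and $N\ge2$,
\begin{equation}\label{threeineq}
a(r)\le Ca(r/N)+CN^{-1/2}a(Nr)+C_N\big(\omega(r)+r\,\m^{1/q}\|\chi'\|_{L^q}\big),
\end{equation}
where $C=C(d,\gamma,K,q)$ and $C_N$ depends in addition only on $N$.
\end{lemma}

\begin{proof}
Put $s=r/N$ and $L=Nr$, and let $E$ be the last bracket in \eqref{threeineq}. Since $\|\delta_yw\|_\chi\le(1+|y|/\eps)a(\eps)$, estimate \eqref{p1} gives
\begin{equation}\label{ea}
\|e_\eps\|_\chi+\|W_\eps-w\|_\chi\le Ca(\eps)\quad(\eps>0),\qquad\|\delta_yW_s\|_\chi\le Ca(r)\quad(|y|\le r).
\end{equation}

\emph{Step 1: the test field.} In the notation of \eqref{power}, let $\Gamma(\rho_0,\rho_1)=M^{(q-2)\theta}|z|^{q-2}z$. This is a $C^1$ function on $(0,\infty)^2$. Since $\gamma+(q-2)\theta=qk$,
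\begin{equation}\label{Gamma}
(p(\rho_1)-p(\rho_0))\,\Gamma\simeq|\rho_1^k-\rho_0^k|^q,\qquad|\Gamma|+M|\nabla\Gamma|\le CM^{2/q-1}|\rho_1^k-\rho_0^k|^{q-2}.
\end{equation}
Fix $|h|\le r$ and define
\[
g(x)=\Gamma\big(\rho^s(x),\rho^s(x+h)\big),\qquad\psi(x)=h\int_0^1g(x-\tau h)\,d\tau.
\]
Then $\int\nabla p^s\cdot\psi\,dx=\int g\,\delta_hp^s\,dx$. We pair $\psi$ with the momentum relative to the large-scale flow:
\[
Y=U_s-U_L,\qquad\Psi(t)=\int\rho^s\,Y\cdot\psi\,dx.
\]
With $D_t=\partial_t+U_s\cdot\nabla$ we have $\Psi'=\int\rho^sD_t(Y\cdot\psi)\,dx$. Using \eqref{favre} at both scales $s$ and $L$, and $p^s=p(\rho^s)+\pi_s$, we obtain
\begin{equation}\label{identity}
\int g\,\delta_hp(\rho^s)\,dx=-\int g\,\delta_h\pi_s\,dx+\int\frac{\rho^s}{\rho^L}\nabla p^L\cdot\psi\,dx+\int Z\,dx-\Psi',
\end{equation}
where
\[
Z=R_s:\nabla\psi+\frac{\rho^s}{\rho^L}\diverg R_L\cdot\psi-\rho^s\big((Y\cdot\nabla)U_L\big)\cdot\psi+\rho^s\,Y\cdot D_t\psi.
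\]
Multiply \eqref{identity} by $\chi^q$ and integrate in time. By \eqref{Gamma} the left-hand side is comparable to $\|\delta_hW_s\|_\chi^q$. We estimate the terms on the right in turn.

\emph{Step 2: the small-scale pressure.} By \eqref{p2} and \eqref{Gamma},
\[
|g\,\delta_h\pi_s|\le C\big(e_s^2+e_s(\cdot+h)^2\big)|\delta_hW_s|^{q-2}.
\]
By \eqref{ea} and H\"older's inequality, this term contributes at most $Ca(s)^2a(r)^{q-2}$.

\emph{Step 3: the large-scale pressure.} Let $\hat e=(\rho^s/\rho^L)^{1/q}e_L$. By the second property in \eqref{kernel}, the function $V=e_L^q/\rho^L$ takes comparable values at points at distance at most $L$. Hence $V\le C\eta^L*V$, and the third property gives
\[
\int\hat e^q\,dx=\int\rho^sV\,dx\le C\int(\eta^L*\eta^s*\rho)V\,dx\le C\int\rho^LV\,dx=C\int e_L^q\,dx.
\]
Therefore $X:=|W_L-W_s|+\hat e$ satisfies $\|X\|_\chi\le Ca(L)$. Moreover,
\[
(\rho^s/\rho^L)^{1/q}W_L=(\rho^s)^{1/q}(\rho^L)^\theta\le\max\{W_s,W_L\},
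\]
so \eqref{p2} implies
\begin{equation}\label{large}
\frac{\rho^s}{\rho^L}|\nabla p^L|\le\frac CL(\rho^s)^{1-2/q}X(W_s+X).
\end{equation}
We claim that for $\rho_0,\rho_1,\rho_*>0$ and $\zeta=|\rho_0^k-\rho_*^k|+|\rho_1^k-\rho_*^k|$,
\begin{equation}\label{claim}
\rho_*^{1-2/q}|\Gamma(\rho_0,\rho_1)|\le C\zeta^{q-2}\min\{1,\zeta/\rho_*^k\}.
\end{equation}
If $M\ge\rho_*/2$, the left-hand side is at most $C(M^k|z|)^{q-2}|z|$, and we use $|z|\le1$ and $M^k|z|\le C\zeta$. If $M<\rho_*/2$, it is at most $\rho_*^{k(q-2)}$, while $\zeta\simeq\rho_*^k$. This proves \eqref{claim}.

Apply \eqref{claim} to the values of $\rho^s$ at $x-\tau h$, $x+(1-\tau)h$ and $x$. The corresponding function $\zeta_\tau=|\delta_{-\tau h}W_s|+|\delta_{(1-\tau)h}W_s|$ satisfies $\|\zeta_\tau\|_\chi\le Ca(r)$. With \eqref{large} we get
\[
\frac{\rho^s}{\rho^L}|\nabla p^L||\psi|\le C\frac rL\int_0^1\zeta_\tau^{q-2}X(\zeta_\tau+X)\,d\tau.
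\]
As $a(r)\le a(L)$, this term contributes at most $CN^{-1}a(L)^2a(r)^{q-2}$.

\emph{Step 4: the velocity terms.} Here constants may depend on $N$. Let $\eps\in\{s,L\}$ and $|x'-x|\le r$. The kernels $\eta^\eps(x'-\cdot)$ and $\eta^r(x-\cdot)$ are comparable up to a factor $C_N$. So are $\rho^\eps(x')$ and $\rho^r(x)$, and thus $\mu_{\eps,x'}\le C_N\mu_{r,x}$. It follows that
\begin{equation}\label{compare}
|U_\eps(x')-U_r(x)|+v_\eps(x')\le3\|u-U_r(x)\|_{L^q(\mu_{\eps,x'})}\le C_Nv_r(x).
\end{equation}
In particular $|Y|\le C_Nv_r$. For fixed $|y|\le r$, the continuity equation shows that $D_t[\rho^s(\cdot+y)]$ equals
\[
-(\rho^s\diverg U_s)(x+y)+\big(U_s(x)-U_s(x+y)\big)\cdot\nabla\rho^s(x+y)
\]
at the point $x$. By \eqref{point} and \eqref{compare}, this is bounded by $C_Nr^{-1}\rho^r(x)v_r(x)$. Set
\[
H(x)=\int_0^1|\delta_hW_s(x-\tau h)|^{q-2}\,d\tau.
\]
The chain rule and \eqref{Gamma} now give
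\[
r^{-1}|\psi|+|\nabla\psi|\le C_N(\rho^r)^{2/q-1}H,\qquad|D_t\psi|\le C_N(\rho^r)^{2/q-1}v_rH.
\]
Using \eqref{point} and \eqref{compare} once more,
\[
|Z|\le C_N(\rho^r)^{2/q}v_r^2H,\qquad|\rho^sY\cdot\psi|\le C_Nr\,(\rho^r)^{2/q}v_rH.
\]
By \eqref{ea}, $\|\chi^{q-2}H\|_{L^{q/(q-2)}}\le Ca(r)^{q-2}$. Also $\|(\rho^r)^{1/q}v_r\|_{L^q}=\omega(r)$ and $\|\chi'(\rho^r)^{1/q}\|_{L^q}=\m^{1/q}\|\chi'\|_{L^q}$. After an integration by parts in time, H\"older's inequality yields
\[
\iint\chi^q|Z|+\Big|\int_0^T\chi^q\Psi'\,dt\Big|\le C_NE^2a(r)^{q-2}.
\]

\emph{Step 5: conclusion.} By \eqref{ea}, $\|\delta_hw\|_\chi\le\|\delta_hW_s\|_\chi+Ca(s)$, and $a(s)\le a(r)$. Collecting the estimates and taking the supremum over $|h|\le r$, we arrive at
\[
a(r)^q\le a(r)^{q-2}\big(Ca(s)^2+CN^{-1}a(L)^2+C_NE^2\big).
\]
Since $a(r)$ is finite, \eqref{threeineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
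\emph{Step 1: any positive exponent improves to $\alpha$.} Assume for the moment that $w\in L^q_{\rm loc}$ and $a(r)\le C_*r^\beta$ for some $\beta\in(0,\alpha]$. By \eqref{vS}, $\omega(r)\le C_*r^\alpha$. For $\lambda>0$ the number
\[
A_\lambda=\sup_{r>0}\frac{a(r)}{r^\alpha+\lambda r^\beta}
\]
is finite. As $\alpha<\frac12$, we can fix $N$ with $C(N^{-\beta}+N^{\alpha-1/2})\le\frac12$, where $C$ is the constant in \eqref{threeineq}. Using \eqref{threeineq} for $r\le1$ and the boundedness of $a$ for $r\ge1$, we get $A_\lambda\le\frac12A_\lambda+C_*$, with $C_*$ independent of $\lambda$. Letting $\lambda\to0$ gives $a(r)\le2C_*r^\alpha$.

In particular $\ell=\limsup_{r\to0}a(r)/r^\alpha$ is finite. For every $N\ge2$, \eqref{threeineq}, \eqref{vS} and Fatou's lemma give
\[
\ell\le C(N^{-\alpha}+N^{\alpha-1/2})\,\ell+C_N\limsup_{h\to0}\frac{S_q(h)^{1/q}}{|h|^\alpha}.
\]
Choosing $N$ in terms of $C$ and $\alpha$ alone, we obtain \eqref{reglim}.

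\emph{Step 2: from exponent $2$ to exponent $q$.} It remains to remove the assumption made in Step~1. For $j\in[2,q]$ let $w_j=\rho^{\theta+1/j}$. H\"older's inequality gives $S_j(h)\le C_*|h|^{\alpha j}$, so Step~1 is available for every exponent $j\in(2,q]$. Call $j$ \emph{good} if, for every compact interval $I\subset(0,T)$,
\[
w_j\in L^j(I\times\T^d)\qquad\text{and}\qquad\|\delta_hw_j\|_{L^j(I\times\T^d)}\le C_*|h|^{\alpha/2}.
\]
By Lemma~\ref{start}, $2$ is good.

Suppose $j<q$ is good, and put $n=1+j\theta$ and $\nu=\alpha/(2d)$. Integrating $\|\delta_hw_j\|_{L^j}^j$ against $|h|^{-d-\alpha/2}$ shows that $w_j\in L^j(I;W^{\alpha/(2j),j}(\T^d))$. The space $W^{\alpha/(2j),j}(\T^d)$ embeds in $L^{j/(1-\nu)}(\T^d)$. Hence, by H\"older's inequality and conservation of mass,
\[
\int_I\int_{\T^d}\rho^{n+\nu}\,dx\,dt\le\m^\nu\int_I\|w_j(t)\|^j_{L^{j/(1-\nu)}}\,dt<\infty.
\]
Let $j'=\min\{q,\,j+\nu/(2\theta)\}$ and $n'=1+j'\theta$, so that $n'\le2n'-n\le n+\nu$. Then $w_{j'}\in L^{j'}(I\times\T^d)$. With $\rho_0=\rho(x)$ and $\rho_1=\rho(x+h)$ in \eqref{power},
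\[
|\delta_hw_{j'}|^{j'}\simeq M^{n'}|z|^{j'}\le\big(M^n|z|^j\big)^{1/2}\big(M^{2n'-n}\big)^{1/2},\qquad M^n|z|^j\simeq|\delta_hw_j|^j.
\]
Cauchy--Schwarz gives $\|\delta_hw_{j'}\|_{L^{j'}(I\times\T^d)}\le C_*|h|^\beta$ with $\beta=\alpha j/(4j')$, for every $I$. By Step~1, all conclusions of the theorem hold with exponent $j'$. In particular $j'$ is good. After finitely many repetitions we reach $j'=q$.
\end{proof}

\section{Energy Conservation assuming only $C^{1,\gamma-1}$ regularity of the pressure}\label{sec:holder}

The preceding argument uses $p'>0$, whereas Theorem~\ref{old} does not. We now drop \eqref{P} and show that the condition near vacuum is superfluous in that generality too. We approximate the pressure law as in \cite[Section~3]{ADSW}, but tie the approximation to the mollification scale.

\begin{theorem}\label{noratio}
Theorem~\ref{old} remains true without hypothesis \eqref{ratio}.
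\end{theorem}

\begin{proof}
In this proof $f^\eps$ denotes a standard compactly supported mollification in space and time. Extend $p$ to an even, compactly supported function in $C^{1,\gamma-1}(\R)$. On $[0,\rho_{\max}]$ the choice of extension affects $P$ only by a linear term, which does not change $\D$. Note that $\beta>0$. Let $p_\lambda$ be the mollification of $p$ with an even kernel at scale $\lambda=\eps^\beta$, and let $P_\lambda$ be its potential. Then $p_\lambda'(0)=0$ and
\[
\|p_\lambda-p\|_\infty\le C_*\lambda^\gamma,\qquad\|p_\lambda''\|_\infty\le C_*\lambda^{\gamma-2},\qquad|p_\lambda'(\rho)|\le C_*\rho^{\gamma-1}.
\]
Since $\rho P_\lambda''=p_\lambda'$, on $[0,\rho_{\max}]$ we have $|P_\lambda'|\le C_*$ and $|P_\lambda''|\le C_*\lambda^{\gamma-2}$. Also $P_\lambda\to P$ uniformly there. With $\tau=\rho^\eps u^\eps-(\rho u)^\eps$, the mollified equations give, as in \cite{FGSW},
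\begin{align*}
&\partial_t\Big(\frac12\rho^\eps|u^\eps|^2+P_\lambda(\rho^\eps)\Big)+\diverg\Big(\frac12(\rho u)^\eps|u^\eps|^2+(p_\lambda+P_\lambda)(\rho^\eps)u^\eps\Big)\\
&\qquad=u^\eps\cdot\Big[\partial_t\tau+\diverg\big(u^\eps\otimes(\rho u)^\eps-(u\otimes\rho u)^\eps\big)\Big]\\
&\qquad\quad+u^\eps\cdot\nabla\big(p_\lambda(\rho^\eps)-p(\rho)^\eps\big)+P_\lambda'(\rho^\eps)\diverg\tau.
\end{align*}
The left-hand side tends to $\D$ in distributions. On the support of a test function, $\|\nabla_{t,x}u^\eps\|_{L^{q_1}}\le C_*\eps^{\alpha-1}$ and $\|\nabla\rho^\eps\|_{L^{q_2}}\le C_*\eps^{\beta-1}$. By the commutator estimate of \cite{CET}, both $\tau$ and $u^\eps\otimes(\rho u)^\eps-(u\otimes\rho u)^\eps$ are $O(\eps^{\alpha+\beta})$ in $L^{q_1q_2/(q_1+q_2)}$. Taylor's formula for $p_\lambda$ gives
\[
\|p_\lambda(\rho^\eps)-p(\rho)^\eps\|_{L^{q_2/2}}\le C_*\big(\lambda^{\gamma-2}\eps^{2\beta}+\lambda^\gamma\big)\le C_*\eps^{\gamma\beta}.
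\]
After one integration by parts, the right-hand side applied to the test function is therefore bounded by
\[
C_*\big(\eps^{2\alpha+\beta-1}+\eps^{\alpha+\gamma\beta-1}+\eps^{\alpha+\beta}(1+\lambda^{\gamma-2}\eps^{\beta-1})\big).
\]
This tends to zero, because $\eps^{\alpha+\beta}\lambda^{\gamma-2}\eps^{\beta-1}=\eps^{\alpha+\gamma\beta-1}$.
\end{proof}

\begin{remark}
For $p=\kappa\rho^\gamma$, $1<\gamma<2$, the conclusion of \cite{FGSW} thus holds with arbitrary vacuum, under the regularity assumed there, as soon as $\alpha>\frac13$, or $u$ is bounded, or $\alpha+\gamma\beta>1$. This follows from cases (1) and (4) of Corollary~\ref{cor} and from Theorem~\ref{noratio}. We have not settled the remaining case, in which $u$ is unbounded, $\alpha\le\frac13$ and $1-2\alpha<\beta\le(1-\alpha)/\gamma$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADSW} I.~Akramov, T.~D\k{e}biec, J.~Skipper and E.~Wiedemann, Energy conservation for the compressible Euler and Navier--Stokes equations with vacuum, \emph{Anal. PDE} 13 (2020); arXiv:1808.05029.

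\bibitem{BDSV} T.~Buckmaster, C.~De~Lellis, L.~Sz\'ekelyhidi~Jr. and V.~Vicol, Onsager's conjecture for admissible weak solutions, \emph{Comm. Pure Appl. Math.} 72 (2019).

\bibitem{CY} R.~M.~Chen and C.~Yu, Onsager's energy conservation for inhomogeneous Euler equations, arXiv:1706.08506.

\bibitem{CCFS} A.~Cheskidov, P.~Constantin, S.~Friedlander and R.~Shvydkoy, Energy conservation and Onsager's conjecture for the Euler equations, \emph{Nonlinearity} 21 (2008).

\bibitem{CET} P.~Constantin, W.~E and E.~S.~Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).

\bibitem{DE} T.~D.~Drivas and G.~L.~Eyink, An Onsager singularity theorem for turbulent solutions of compressible Euler equations, \emph{Comm. Math. Phys.} 359 (2018).

\bibitem{DR} J.~Duchon and R.~Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, \emph{Nonlinearity} 13 (2000).

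\bibitem{Ey} G.~L.~Eyink, Energy dissipation without viscosity in ideal hydrodynamics I, \emph{Phys. D} 78 (1994).

\bibitem{FGSW} E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda and E.~Wiedemann, Regularity and energy conservation for the compressible Euler equations, \emph{Arch. Ration. Mech. Anal.} 223 (2017).

\bibitem{GP} F.~Golse and B.~Perthame, Optimal regularizing effect for scalar conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013).

\bibitem{GMS} P.~Gwiazda, M.~Mich\'alek and A.~\'Swierczewska-Gwiazda, A note on weak solutions of conservation laws and energy/entropy conservation, \emph{Arch. Ration. Mech. Anal.} 229 (2018).

\bibitem{In} M.~Inversi, Dissipative structures in compressible inviscid fluids, arXiv:2605.07691.

\bibitem{Is} P.~Isett, A proof of Onsager's conjecture, \emph{Ann. of Math.} 188 (2018).

\bibitem{LS} T.~M.~Leslie and R.~Shvydkoy, The energy balance relation for weak solutions of the density-dependent Navier--Stokes equations, \emph{J. Differential Equations} 261 (2016).

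\bibitem{Li} P.-L.~Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{MQ} S.~Mao and P.~Qu, An Onsager-type theorem for the compressible Euler equations, arXiv:2610.41499.

\bibitem{NNT} Q.-H.~Nguyen, P.-T.~Nguyen and B.~Q.~Tang, Energy conservation for inhomogeneous incompressible and compressible Euler equations, arXiv:1808.10297.

\bibitem{Vi} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\bibitem{WYY} Y.~Wang, Y.~Ye and H.~Yu, The role of density in the energy conservation for the isentropic compressible Euler equations, arXiv:2110.07267.

\end{thebibliography}

\end{document}
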